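\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.1in,8.8in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\DeclareMathOperator{\IFS}{IFS}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Minimal sets of IFS close to rotations]{Minimal sets of iterated function systems close to rotations and an unconditional Duminy theorem}
\author{Claude}
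\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider semigroups generated by arbitrary families of circle diffeomorphisms close to rotations in the $C^{1+\mathrm{bv}}$-topology. We prove that every minimal set is the circle or a finite union of arcs, with no assumption on the number of generators or on their periodic points. In particular, the hypothesis on periodic points can be removed from Duminy's theorem for groups. For generators with fixed points, and more generally for the powers that fix the periodic points, minimal sets are connected as soon as the logarithms of the derivatives of the generators have variation at most $2\log 2$. This constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}

By Denjoy's theorem~\cite{De}, a circle diffeomorphism of class $C^{1+\mathrm{bv}}$ without periodic points is conjugate to an irrational rotation. The minimal sets of a single diffeomorphism of this class are therefore periodic orbits or the whole circle. With several maps, minimal Cantor sets occur even in the analytic class, as Schottky groups show. Duminy discovered that they do not occur for a group whose generators are close to rotations, provided that \emph{one of the generators has finitely many periodic points}. His proof was published by Navas~\cite{Na04}, \cite[Section~3.3]{Na11}.

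Barrientos and Raibekas~\cite{BR} carried these ideas over to semigroups with \emph{two generators having no periodic point in common}. They found the obstruction to minimality for the semigroup generated by the powers that fix the periodic points, and they excluded minimal Cantor sets. Away from rotations, a minimal set of a semigroup can also have interior points and infinitely many components~\cite{GIP}, and an action can be minimal backward but not forward~\cite{KKO}.

In this paper we remove the hypotheses on periodic points and on the number of generators, and we find the optimal constant for the absence of Cantor sets in the setting of~\cite{BR}. We begin with some definitions.

All diffeomorphisms of $\Sc=\R/\Z$ will preserve orientation and be of class $C^{1+\mathrm{bv}}$. The distance from $f$ to the rotations is measured by
$$
V(f)=\text{total variation of $\log Df$ on $\Sc$}.
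$$
Note that $V(f^{-1})=V(f)$. Let $\Phi$ be a non-empty family of diffeomorphisms, possibly infinite. The \emph{iterated function system} $\IFS(\Phi)$ is the semigroup it generates. A set $K$ is \emph{invariant} if $f(K)\subset K$ for all $f\in\Phi$. It is \emph{minimal} if it is non-empty, closed and invariant, and the orbit of each of its points is dense in it. A \emph{periodic point} of $\IFS(\Phi)$ is a fixed point of one of its elements. An \emph{arc} is a closed interval of $\Sc$, different from $\Sc$ and possibly reduced to a point. If every $f\in\Phi$ has periodic points, of period $n_f$, we put
$$
\Phi^n=\{f^{n_f}: f\in\Phi\},\qquad \Phi^{-n}=\{f^{-n_f}: f\in\Phi\}.
$$

\begin{mainthm}[Obstruction to minimality]\label{thmA}
Suppose that every $f\in\Phi$ has periodic points and satisfies $V(f)\le 2\log 2$. Then every minimal set for $\IFS(\Phi^n)$ is connected, and the following are equivalent:
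\begin{itemize}
\item $\Sc$ is minimal for $\IFS(\Phi^n)$;
\item $\Sc$ is minimal for $\IFS(\Phi^{-n})$;
\item no arc is invariant for $\IFS(\Phi^n)$.
\end{itemize}
In that case the hyperbolic attracting periodic points of $\IFS(\Phi^n)$ are dense, and so are the hyperbolic repelling ones.

Moreover, if no point is periodic for all the generators, then every minimal set for $\IFS(\Phi)$ has non-empty interior.
\end{mainthm}

For two generators with no periodic point in common, an invariant arc exists exactly when there is an $ss$-interval in the sense of~\cite{BR}; see Remark~\ref{r:ss}. Thus Theorem~\ref{thmA} extends Theorems~A and~C of~\cite{BR} to arbitrary families, and replaces the constants $0.38$ and $0.30$ obtained there by $2\log 2=1.386\ldots$\footnote{In~\cite{BR} the distance to rotations is written as the oscillation of $\log Df$. The proofs add this quantity over disjoint intervals, so it is the total variation that is used. Shinohara's examples~\cite{Sh} show that a small oscillation alone does not make an $ss$-interval minimal.}

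Theorem~\ref{thmA} does not decide when $\IFS(\Phi)$ itself is minimal, and it is empty when the generators have finite order. Our main result covers all cases.

\begin{mainthm}[Denjoy--Duminy for arbitrary IFS]\label{thmB}
There is a universal constant $\eps>0$ such that, if $V(f)\le\eps$ for all $f\in\Phi$, then every minimal set for $\IFS(\Phi)$ is either $\Sc$ or a finite union of disjoint arcs. Consequently, the following are equivalent:
\begin{itemize}
\item $\Sc$ is minimal for $\IFS(\Phi)$;
\item $\Sc$ is minimal for $\IFS(\Phi^{-1})$;
\item no non-empty finite union of disjoint arcs is invariant for $\IFS(\Phi)$.
\end{itemize}
\end{mainthm}

Kleptsyn, Kudryashov and Okunev~\cite{KKO} proved the alternative between two-sided minimality and an invariant finite union of intervals for an open and dense set of finitely generated systems, and asked about the systems for which it fails. By Theorem~\ref{thmB} there are none close to rotations. For groups we obtain Duminy's theorem without its extra hypothesis, which to our knowledge had not been removed before.

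\begin{coro}\label{c:duminy}
A group generated by circle diffeomorphisms with $V(f)\le\eps$ either has a finite orbit or has all its orbits dense.
\end{coro}

The last result concerns the size of the constants. Let $\beta=1.3247\ldots$ be the real root of $\beta^3=\beta+1$.

\begin{mainthm}[Sharpness]\label{thmC}
For every $\gamma>0$ there are families $\Phi$ of $C^\infty$ diffeomorphisms as follows.
\begin{enumerate}
\item Two Morse--Smale maps with fixed points, none in common, and $V<2\log2+\gamma$, such that $\IFS(\Phi)$ has a minimal Cantor set.
\item Two such maps with $V<4\log 2+\gamma$, such that no arc is invariant and $\Sc$ is not minimal.
\item Three maps with $V<4\log\beta+\gamma$, such that $\IFS(\Phi)$ has a minimal Cantor set.
\end{enumerate}
\end{mainthm}

By (1), the constant $2\log2$ is optimal both for the connectedness of minimal sets and for the last assertion of Theorem~\ref{thmA}. Since $4\log\beta=1.124\ldots<2\log 2$, item (3) shows that Theorem~\ref{thmB} needs a smaller constant. Two optimal constants remain undetermined. For the equivalence in Theorem~\ref{thmA} taken alone, we only locate it between $2\log2$ and $4\log2$. For Theorem~\ref{thmB}, our proof gives an effective but very small value.

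Section~\ref{s:duminy} contains a sharp form of Duminy's estimate and the proof of Theorem~\ref{thmA}. In Section~\ref{s:cells} we use the gaps of an invariant set to cut the circle into cells which the generators almost permute. Theorem~\ref{thmB} and its corollary are proved in Section~\ref{s:denjoy}, and the examples are built in Section~\ref{s:examples}.

\medskip
\noindent\textbf{Notation:} We work with lifts to $\R$ and identify subsets of $\Sc$ with $\Z$-invariant subsets of $\R$. Throughout, $K$ is a closed $\Z$-invariant set with $\emptyset\ne K\ne\R$. A \emph{hole} is a non-empty open interval disjoint from $K$, and a \emph{gap} is a maximal hole. If $h(K)\subset K$, then $h^{-1}$ sends holes to holes; we call this \emph{pulling back} by $h$. For a hole $G$ and $x\notin G$, let $[x,G]$ be the smallest closed interval containing $x$ and $G$, and put
$$
\rho(x,G)=\frac{|G|}{|[x,G]|}\le 1 .
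$$
This ratio does not decrease when $G$ is enlarged. Let $\pi^+(x)$ and $\pi^-(x)$ be the suprema of $\rho(x,G)$ over the holes to the right and to the left of $x$. The \emph{porosity} at $x$ is $\pi(x)=\min\{\pi^+(x),\pi^-(x)\}$. It equals $1$ outside $K$.

\section{A sharp form of Duminy's lemma and proof of Theorem~\ref{thmA}}\label{s:duminy}

The idea of this section is Duminy's: a gap near a weakly attracting fixed point becomes relatively large when it is pulled back~\cite{Na04,Na11}. Passing from one attractor to the next is the cycle argument of~\cite{BR}. The optimal constant comes from keeping track of the signs in the distortion estimates.

\subsection{Basins}

\begin{defi}
Let $h$ be a lift of a circle diffeomorphism with $h(K)\subset K$. A bounded component $J$ of $\{x: h(x)\ne x\}$ is a \emph{$v$-basin} if
\begin{equation}\label{e:basin}
\Big|\sum_i \big(\log Dh(y_i)-\log Dh(x_i)\big)\Big|\le v
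\end{equation}
for every finite family of intervals $[x_i,y_i]\subset\overline J$ with disjoint interiors. The endpoint that attracts $J$ is its \emph{sink}. We call $J$ a \emph{left} or a \emph{right} basin according to the side of its sink.
\end{defi}

Suppose that $h$ is the lift of $f^{n_f}$ with fixed points, and that $h(K)\subset K$. Then every component $J$ of $\{h\neq \id\}$ is a $\frac12V(f)$-basin. Indeed, the intervals $f^i(J)$, $0\le i<n_f$, are disjoint on the circle, and the positive and negative variations of $\log Df$ both equal $\frac12V(f)$.

For a $v$-basin $J$ let $\lambda=\min_{\overline J}Dh$. As $Dh$ takes values on both sides of $1$ in $J$, we have $e^{-v}<\lambda<1$. Hence
$$
\kappa(J):=\frac{e^{-v}}{1-\lambda}>\frac1{e^v-1}.
$$
In particular $\kappa(J)>1$ if $v\le\log2$.

\begin{lemma}\label{l:duminy}
Let $J$ be a $v$-basin with sink $s$, let $b\in J\cap K$, and let $G$ be a hole between $s$ and $b$. Then there are holes $G'\subset J$ and $G''\subset[b,G]$, on opposite sides of $b$, such that
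$$
\rho(b,G')\ge\kappa(J)\rho(s,G)\quad\text{and}\quad \rho(b,G'')\ge\kappa(J)\rho(s,G).
$$
\end{lemma}

\begin{proof}
By symmetry, assume that $J$ is a left basin, and write $G=(x,y)$. The points $h^n(b)$ lie in $K$ and decrease to $s$. So there is $n\ge0$ such that $c=h^n(b)$ satisfies $h(c)\le x<y\le c$. Put $G'=h^{-n-1}(G)$ and $G''=h^{-n}(G)$.

By~\eqref{e:basin}, $Dh^{-n-1}$ varies on $[h(c),c]$ by a factor of at most $e^v$. Moreover $y-h(c)\le y-h(y)\le(1-\lambda)(y-s)$. Therefore
$$
\rho(b,G')\ge e^{-v}\frac{|G|}{y-h(c)}\ge\kappa(J)\rho(s,G).
$$

For $G''$, let $\mu=(h(c)-s)/(c-s)\ge\lambda$. There are $\zeta\in(s,c)$ with $Dh(\zeta)=\mu$ and $\xi\in J$ with $\xi>b$ and $Dh(\xi)>1$. Take $t<t'$ in $[h(b),b]$. The intervals $h^i([t,t'])$, $0\le i<n$, lie in $[c,b]$ and have disjoint interiors. Applying~\eqref{e:basin} to their complementary intervals in $[\zeta,\xi]$ gives
$$
\log\frac{Dh(\xi)}{\mu}+\log\frac{Dh^n(t)}{Dh^n(t')}\le v,\qquad\text{so}\qquad Dh^n(t)\le\mu e^v\,Dh^n(t').
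$$
Since $G''$ is the left part of $[b,G'']$ and $\mu e^v>1$, the mean of $Dh^n$ on $G''$ is at most $\mu e^v$ times its mean on $[b,G'']$. That is, $|G|/(c-x)\le\mu e^v\rho(b,G'')$. Finally,
$$
c-x\le c-h(c)=(\mu^{-1}-1)(h(c)-s)\le(\mu^{-1}-1)(y-s).
$$
Hence $\rho(b,G'')\ge e^{-v}(1-\mu)^{-1}\rho(s,G)\ge\kappa(J)\rho(s,G)$.
\end{proof}

\subsection{A trapped interval}

\begin{prop}\label{p:trap}
There is an interval $[a,b]\subset K$, possibly a point, such that $a$ lies in no left $(\log2)$-basin and $b$ lies in no right $(\log 2)$-basin.
\end{prop}

\begin{proof}
The intervals $[a,b]\subset K$ with $a\in[0,1]$ form a compact set, and each basin excludes an open subset of it. It is thus enough to treat a $\Z$-invariant family of basins which is finite modulo $\Z$. Let $\kappa>1$ be the least of their constants $\kappa(J)$, and let $L$ and $R$ be the unions of the left and of the right basins. We may discard every basin strictly contained in another one of the same side.

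If $K\subset L$, we discard the right basins and put $I=\R$. We proceed symmetrically if $K\subset R$. Otherwise, let $I=[a,b]$ be a shortest interval with $a\in K\setminus L$ and $b\in K\setminus R$; then $K\cap(a,b]\subset L$ and $K\cap[a,b)\subset R$. In all cases, a basin that meets $K\cap I$ has its sink in $K\cap I$. We show that $I$ contains no gap. This excludes $I=\R$ and proves the proposition.

Call a pair $(J,G)$ \emph{admissible} if $G$ is a gap lying between the sink $s$ of the basin $J$ and a point of $J\cap K\cap I$. Its \emph{value} is $\rho(s,G)\in(0,1]$. Every gap in $I$ belongs to an admissible pair. It suffices to produce, from any admissible pair, another one whose value is at least $\kappa$ times larger.

By symmetry, let $J=(s,e)$ be a left basin, and let $G=(x,y)$. We may assume that $J$ has the largest sink among the left basins containing $y$, since this choice does not decrease the value. If $I$ is bounded, then $x$ lies in a right basin $J''$, with sink $s''\in K\cap[y,b]$. If $s''<e$, Lemma~\ref{l:duminy} at the point $s''$ gives a hole $G''\subset[x,s'']$. The gap containing it forms the required pair with $J''$.

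In the remaining cases $e\in I$, and the first point $z\ge e$ of $K$ lies in $I$ and in a left basin $J'$. The sink $s'$ of $J'$ is in $K$, so $s'<e$. If $s'<y$, then $y\in J'$, hence $s'\le s$ and $J\subsetneq J'$, which was excluded. So $s'\in[y,e)$, and Lemma~\ref{l:duminy} at the point $s'$ gives a hole $G'\subset(s',e)$. The gap containing it forms the required pair with $J'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
Let $K\ne\Sc$ be minimal for $\IFS(\Phi^n)$, and take $[a,b]\subset K$ from Proposition~\ref{p:trap}. For $f\in\Phi$, the lift $h$ of $f^{n_f}$ with fixed points satisfies $h(a)\ge a$ and $h(b)\le b$. So $[a,b]$ projects to an invariant arc, which must be all of $K$.

It follows that $\Sc$ is minimal if and only if no arc is invariant, and the same holds for $\Phi^{-n}$. An invariant arc for $\Phi^n$ gives one for $\Phi^{-n}$, and conversely: take the arc itself if it is a point, and the closure of its complement otherwise. This proves the equivalence.

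Suppose that $\Sc$ is minimal for $\IFS(\Phi^n)$. Any open interval contains a non-degenerate compact interval $I$ lying in a fundamental domain of some $h\in\Phi^n$. The intervals $h^k(I)$ converge to a point $s$, and $Dh^k\le2|h^k(I)|/|I|\to0$ on $I$. Choose $g\in\IFS(\Phi^n)$ with $g(s)$ in the interior of $I$. For large $k$ the map $gh^k$ sends $I$ into itself with derivative less than $1$, so it has a hyperbolic attracting fixed point there. Applying this to $\Phi^{-n}$ gives the repelling points.

Finally, a minimal set for $\IFS(\Phi)$ contains a minimal set for $\IFS(\Phi^n)$. The latter is connected, and it can be a point only if that point is periodic for all the generators. \qed

\begin{rem}\label{r:ss}\upshape
Let $\Phi^n=\{h_0,h_1\}$ have no common fixed point. An $ss$-interval of~\cite{BR} is an arc $[a,b]$, covered by its two images, whose interior is attracted to $a$ by one map and to $b$ by the other. Such an arc is invariant. Conversely, under the hypotheses of Theorem~\ref{thmA} an invariant arc contains a minimal set $[a,b]$ with $a<b$, which is the union of its images. Each $x\in(a,b)$ is moved to the left by one map and to the right by the other, since neither $[a,x]$ nor $[x,b]$ is invariant. So $[a,b]$ is an $ss$-interval.
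\end{rem}

\section{Cells for IFS}\label{s:cells}

In this section and the next, $V(f)\le\eps$ for all $f\in\Phi$, and $K\ne\Sc$ is a minimal set for $\IFS(\Phi)$. We add the identity to $\Phi$, and from now on $\Phi$ denotes the set of all lifts of the generators. The constants in $O(\cdot)$ are absolute, and $\eps$ is small with respect to them.

Proposition~\ref{p:trap} is useful only if there are enough maps with fixed points and small distortion. To find them we choose the finest scale at which the large gaps of $K$ look evenly spread. At this scale the generators are almost isometries. Slightly below it the gaps are unevenly spread near some point, and the places where this pattern repeats cut the circle into cells. We shall see in Section~\ref{s:denjoy} that suitable compositions returning a cell to itself have fixed points, because otherwise they would spread the gaps evenly at a still finer scale.

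\subsection{A scale adapted to the invariant set}
Let $w(y)=\dist(y,K)$. For $\theta>0$ put
$$
w_\theta(x)=\max_{y\in\R}\big(w(y)-\theta|x-y|\big).
$$
This function is periodic and $\theta$-Lipschitz, and $w\le w_\theta\le\max w$. A point $y$ realizing the maximum is a \emph{$\theta$-peak} for $x$. In that case $w_\theta(y)=w(y)$, and $w_\theta$ is affine between $x$ and $y$. We call $\theta$ \emph{regular} if $w_\theta>0$ and every $x$ has a $\theta$-peak $y$ with $\theta|x-y|\le w_\theta(x)$.

The number $\theta=\max w$ is regular: by periodicity there is a peak with $|x-y|\le\frac12$, and $w_\theta\ge\theta/2$. Every regular $\theta$ is at most $\frac12$, because for $x\in K$ we have $0<w_\theta(x)\le(1-\theta)|x-y|$. We can therefore fix a regular $\eta$ such that
\begin{equation}\label{e:max}
\text{no number $\theta\ge\eta':=\tfrac32\eta$ is regular.}
\end{equation}
Define
$$
r=\frac{w_\eta}{\eta},\qquad r'=\frac{w_{\eta'}}{\eta},\qquad \nu=\frac{dx}{r},\qquad \nu'=\frac{dx}{r'},\qquad\psi=\frac{r}{r'}.
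$$
Using the peaks given by the regularity of $\eta$, we see that $r/2\le r'\le r$. We write $\dist_\nu$ for the distance defined by $\nu$, and $B(x,t)$ for its closed balls. As $r$ is $1$-Lipschitz, $\log r$ is $1$-Lipschitz for $\dist_\nu$.

\begin{lemma}\label{l:scale}
The following properties hold.
\begin{enumerate}
\item $\nu[0,1]\ge\frac23$, and $\psi\colon\R\to[1,2]$ is $8$-Lipschitz for $\dist_\nu$.
\item Every ball $B(x,1)$ contains a point where $w=\eta r$ and $\psi=1$. There is a point $p$ with $\psi(p)\ge\frac43$.
\item $B(x,1)$ contains all $y$ with $|y-x|\le r(x)/2$, and every hole $G$ with $\rho(x,G)\ge6\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\eqref{e:max}, $\max w<\eta'$, so $r\le\frac32$. Also $|D\log\psi|\le 1/r+3/(2r')\le4/r$ almost everywhere.

(2) Between $x$ and the peak given by regularity, $r$ has slope $\pm1$ and at most doubles. So this peak lies in $B(x,\log2)$, and there $w=w_{\eta'}=w_\eta$. As $\eta'$ is not regular, some point $p$ has an $\eta'$-peak $y$ with $\eta'|p-y|>w_{\eta'}(p)$. Then $w_\eta(p)\ge w_{\eta'}(p)+\frac13\eta'|p-y|\ge\frac43w_{\eta'}(p)$.

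(3) The first assertion holds because $r$ is $1$-Lipschitz. If $y$ is the midpoint of $G$, then $|G|\le2w(y)\le2\eta(r(x)+|[x,G]|)$. So $\rho(x,G)\ge6\eta$ implies $|[x,G]|\le r(x)/2$.
\end{proof}

The next lemma says that the gaps are not evenly spread at any much finer scale.

\begin{lemma}\label{l:finer}
Let $C\ge1$. If $\eps$ is small enough in terms of $C$, there is no $\sigma\ge\eta/(C\eps)$ with the following property: for every $z\in\R$ there is $\ell>0$ such that
\begin{enumerate}
\item[(a)] $w(y)\ge(1-C\eps)\sigma\ell$ for some $y$ with $|y-z|\le C\ell$;
\item[(b)] $w(y)\le(1+C\eps)\sigma\ell+C\eps\sigma|y-z|$ for all $y\in B(z,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sigma$ exists. In this proof the constants depend on $C$. For $y\notin B(z,1)$ we have $|y-z|\ge r(z)/2$, so $w(y)\le3\eta|y-z|$. Thus (b) holds for all $y\in\R$, with $3C$ in place of $C$. Let $\theta=\sigma\sqrt\eps$. By (a), $w_\theta(z)\ge(1-O(\sqrt\eps))\sigma\ell$. If $y$ is a $\theta$-peak for $z$, then
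$$
\theta|y-z|=w(y)-w_\theta(z)\le O(\sqrt\eps)\,\big(\sigma\ell+\theta|y-z|\big).
$$
Hence $\theta$ is regular. Since $\theta\ge\eta/(C\sqrt\eps)$, this contradicts~\eqref{e:max}.
\end{proof}

The \emph{cost} of a lift $h$ is the periodic, non-atomic measure
$$
c_h=|d\log Dh|+|h^*\nu-\nu|+|h^*\nu'-\nu'|,
$$
where $h^*\nu(E)=\nu(h(E))$ and $|\cdot|$ is the total variation measure. It satisfies
\begin{equation}\label{e:cocycle}
c_{gh}(E)\le c_h(E)+c_g(h(E)).
\end{equation}

\begin{lemma}\label{l:cost}
For every $f\in\Phi$ we have $c_f[0,1]=O(\eps)$.
\end{lemma}

\begin{proof}
Let $\theta\in\{\eta,\eta'\}$ and $z=f(x)$. There is a $\theta$-peak $y$ for $z$ with $|y-z|\le r(z)$. For $\eta$ this is regularity. For $\eta'$ it follows from $(\eta'-\eta)|y-z|\le w_\eta(z)-w_{\eta'}(z)\le w_\eta(z)/2$. Consequently $w(y)\le2\eta r(z)$, which is at most $r(z)$ and at most $4w_\theta(z)$.

Let $I$ be the smallest interval containing $z$ and the hole $(y-w(y),y+w(y))$. Its points are within $2r(z)$ of $z$. Between $z$ and $y$ we have $w_\eta\ge w_\theta(z)$, and on the hole we have $w_\eta\ge(1-\eta)w(y)\ge w_\theta(z)/2$. So $r\ge r(z)/4$ on $I$, and $I\subset B(z,8)$.

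Let $\tau(z)=O(\eps)$ be the variation of $\log Df^{-1}$ on $B(z,8)$. Pulling the hole back by $f$, we get
$$
Df(x)\,w_\theta(x)\ge e^{-\tau(z)}w(y)-e^{\tau(z)}\theta|y-z|\ge\big(1-O(\tau(z))\big)w_\theta(z).
$$
That is, $\nu\le(1+O(\tau\circ f))f^*\nu$, and likewise for $\nu'$. By Fubini's theorem $\int_0^1\tau\,d\nu=16V(f)$, and $\nu'\le2\nu$. So the positive parts of $\nu-f^*\nu$ and $\nu'-f^*\nu'$ have mass $O(\eps)$ on $[0,1]$. Both signed measures have total mass zero there, so the same bound holds for their negative parts.
\end{proof}

\subsection{Creating the cells}
Write $x\oplus t$ for the point at signed $\nu$-distance $t$ from $x$. With $p$ as in Lemma~\ref{l:scale}, define
$$
P_x(t)=\int_0^t\psi(x\oplus s)\,ds,\qquad \Delta(x)=\max_{|t|\le2}|P_x(t)-P_p(t)|.
$$
The function $\Delta$ is continuous and periodic. It measures how much $\psi$ near $x$ differs from $\psi$ near $p$. Since $P_x(t)$ is the signed $\nu'$-distance from $x$ to $x\oplus t$, and $\psi\le2$, every lift $h$ satisfies
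\begin{equation}\label{e:Delta}
\Delta(h(x))\le\Delta(x)+2c_h(B(x,2)).
\end{equation}
We also have
\begin{equation}\label{e:pin}
\dist_\nu(x,y)\le\tfrac1{50}\quad\Longrightarrow\quad\dist_\nu(x,y)\le18\max\{\Delta(x),\Delta(y)\}.
\end{equation}
Indeed, let $y=x\oplus s$ with $0\le s\le\frac1{50}$, and choose $|t_0|\le1$ with $\psi(p\oplus t_0)=1$. From $P_y(t_0)=P_x(t_0+s)-P_x(s)$ we obtain
\begin{align*}
3\max\{\Delta(x),\Delta(y)\}&\ge P_p(s)-P_p(t_0+s)+P_p(t_0)\\
&=\int_0^s\big(\psi(p\oplus t)-\psi(p\oplus(t_0+t))\big)\,dt\ \ge\ \frac s3-8s^2\ \ge\ \frac s6 .
\end{align*}

By~\eqref{e:pin}, the set $\{\Delta\le10^{-4}\}$ splits into compact \emph{clusters} of $\nu$-diameter at most $\frac1{500}$, at mutual $\nu$-distances greater than $\frac1{50}$. Choose in each cluster a point minimizing $\Delta$, so that the set $X$ of chosen points is $\Z$-invariant and contains $p$.

The counting arguments in the next lemma and in Lemma~\ref{l:chain} make our constants independent of the number of generators. They are variants of Mader's theorem that the edge-connectivity of a finite connected vertex-transitive graph equals its degree~\cite{Ma}.

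\begin{lemma}\label{l:cells}
There are an integer $q\ge1$, an increasing sequence $(p_j)_{j\in\Z}$ in $X$ and integers $m(f)$, $f\in\Phi$, which generate $\Z$, such that $p_{j+q}=p_j+1$, $\Delta(p_j)=O(\eps)$, and $f(p_j)$ lies in the cluster of $p_{j+m(f)}$.
\end{lemma}

\begin{proof}
The balls $B(x,2)$, $x\in X$, have bounded overlap. So there is a positive $\delta=O(\eps)$ with $\sum_{x\in X/\Z}2c_f(B(x,2))\le\delta$ for all $f\in\Phi$. Let $X_t=\{x\in X:\Delta(x)\le t\}$. For $x\in X_{9\delta}$, the point $f(x)$ lies in a cluster by~\eqref{e:Delta}; let $\hat f(x)\in X$ be the chosen point of that cluster. The map $\hat f$ commutes with integer translations. It is strictly increasing, because $f$ changes the $\nu$-length of an interval of $\nu$-length $\frac1{50}$ by $O(\eps)$.

Let $N_f(t)$ be the number of $x\in X_t/\Z$ with $\hat f(x)\notin X_t$. By~\eqref{e:Delta},
\begin{equation}\label{e:coarea}
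\int_0^{9\delta}N_f(t)\,dt\le\delta .
\end{equation}
If $N_f(t)=0$, then $\hat f$ is a shift of the ordered set $X_t\cong\Z$, and it induces a rotation of the finite set $X_t/\Z$. For any $f,g\in\Phi$ there is $t\in[5\delta,8\delta]$ with $N_f(t)=N_g(t)=0$. Hence, on $X_{5\delta}/\Z$, we have $\hat f\hat g=\hat g\hat f$, and the maps $\hat f$ and $\hat g$ either coincide or differ at every point. In particular there are only finitely many different restrictions to $X_{5\delta}/\Z$. Let $f_1,\dots,f_k$ represent them.

Take $t\le5\delta$, and suppose that exactly $l<k$ of the numbers $N_{f_i}(t)$ vanish. The corresponding maps generate a group of rotations of $X_t/\Z$ of order at least $\max\{l,1\}$. For each other index $i$, the set counted by $N_{f_i}(t)$ is non-empty and, by commutation, invariant under this group. Thus
$$
\sum_iN_{f_i}(t)\ge(k-l)\max\{l,1\}\ge k/2 .
$$
By~\eqref{e:coarea} this cannot hold for all $t\in[0,5\delta]$. So for some such $t$ all the maps $\hat f$ are shifts of $X_t$. We take for $(p_j)$ the orbit of $p$ under the group they generate, which contains the integer translations.
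\end{proof}

The intervals $[p_j,p_{j+1}]$ are the \emph{cells}. Each has $\nu$-length greater than $\frac1{50}$.

\subsection{Estimation of the distortion}
Put $M=10^4$ and $W_j=[p_{j-M},p_{j+M}]$. The \emph{weight of $f\in\Phi$ at $j$} is $c_f[p_{j-2M},p_{j+2M}]$. It depends only on $j$ modulo $q$, and it vanishes for integer translations. By Lemma~\ref{l:cost} there is a positive $\omega=O(\eps)$ such that
\begin{equation}\label{e:omega}
\sum_{j\in\Z/q\Z}(\text{weight of $f$ at $j$})=4Mc_f[0,1]\le\omega\qquad\text{for all }f\in\Phi .
\end{equation}
For a word $u=f_k\cdots f_1$ in $\Phi$, put $m(u)=\sum m(f_i)$. Its weight at $j$ is the sum over $i$ of the weights of $f_i$ at $j+m(f_{i-1}\cdots f_1)$. We call $u$ \emph{light at $j$} if this weight is at most $3\omega$, and a \emph{loop} if $m(u)=0$.

\begin{lemma}\label{l:light}
Let $u$ be light at $j$. Then:
\begin{enumerate}
\item $\dist_\nu(u(p_i),p_{i+m(u)})=O(\eps)$ for $|i-j|\le M$;
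\item $c_u(W_j)$ is at most the weight of $u$ at $j$;
\item if $u$ is a loop, then $|u-\id|=O(\eps)\,r$ and $Du=1+O(\eps)$ on $W_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_l=f_l\cdots f_1$. We show by induction that $u_l(p_i)$ lies in the cluster of $p_{i+m(u_l)}$, and that $\Delta(u_l(p_i))$ exceeds $\Delta(p_i)$ by at most twice the weight of $u_l$ at $j$. If this holds for $l$, then $B(u_l(p_i),2)$ lies in the interval that defines the weight of $f_{l+1}$ at $j+m(u_l)$. So~\eqref{e:Delta} gives the bound on $\Delta(u_{l+1}(p_i))$, and this point lies in a cluster. It is within $\nu$-distance $\frac1{500}+O(\eps)$ of $f_{l+1}(p_{i+m(u_l)})$, so the cluster is that of $p_{i+m(u_{l+1})}$.

Now (1) follows from~\eqref{e:pin}. Also $u_l(W_j)$ lies in the interval that defines the weight of $f_{l+1}$, so (2) follows from~\eqref{e:cocycle}. For a loop, (1) and (2) give $\dist_\nu(u(x),x)=O(\eps)$ on $W_j$, which is the first bound in (3). The mean of $Du$ on $B(p_j,1)$ is then $1+O(\eps)$, and (2) gives the second bound.
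\end{proof}

For $f\in\Phi$, let $n$ be the order of $m(f)$ in $\Z/q\Z$, and put $f^\circ=f^n-nm(f)/q$. By~\eqref{e:omega}, this is a loop of weight at most $\omega$ at every $j$.

\begin{lemma}\label{l:period}
The map $f^\circ$ has fixed points. Thus $f$ has rotation number $m(f)/q$ and period $n_f=n$, and the components of $\{f^\circ\ne\id\}$ are $(\eps/2)$-basins.
\end{lemma}

\begin{proof}
As $K\ne\Sc$, Denjoy's theorem shows that the rotation number of $f$ is rational. So $K$ contains a periodic orbit of $f$. Its lift cuts $\R$ into intervals; let $I(y)$ be one containing $y$. Suppose that $f^\circ$ has no fixed point. Then it shifts this lifted orbit non-trivially, and Lemma~\ref{l:light}(3) gives $|I(y)|=O(\eps)\,r(y)$.

On the circle, $f$ permutes the intervals cyclically. Each is therefore sent onto any other by an iterate $f^i$ for which $\log Df^i$ varies by at most $\eps$ on that interval, and by at most $2\eps$ on its union with the next one. So the ratios of the lengths of consecutive intervals agree up to a factor $e^{2\eps}$. Their product around the circle is $1$, so each of them is $1+O(\eps)$. It follows that
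$$
|I(y)|\le(1+O(\eps))|I(z)|+O(\eps)|y-z|\qquad\text{for all }y,z.
$$
Let $\sigma=\max_yw(y)/|I(y)|$. By Lemma~\ref{l:scale}(2), $\eta=O(\eps)\sigma$. Pulling back the hole around a maximizing point, we find in every $I(z)$ a point where $w\ge e^{-\eps}\sigma|I(z)|$. This contradicts Lemma~\ref{l:finer}, with $\ell=|I(z)|$.
\end{proof}

Inverses are not available in a semigroup, and we replace $f^{-a}$ by $f^{n_f-a}$.

\begin{defi}
A \emph{chain} is a word written as $u=g_k\cdots g_1$, where $g_i$ is $f_i^{a_i}$ followed by an integer translation, with $f_i\in\Phi$ and $0\le a_i\le n_{f_i}$. Its \emph{load at $j$} is $\sum_i\omega_i$, where $\omega_i$ is the weight of $f_i^\circ$ at $j+m(g_{i-1}\cdots g_1)$. Its \emph{reverse} is $\bar u=\bar g_1\cdots\bar g_k$, where $\bar g_i$ is the integer translate of $f_i^{n_{f_i}-a_i}$ such that $\bar g_ig_i=f_i^\circ$.
\end{defi}

The word $\bar uu$ is a loop, and its weight at $j$ equals the load of $u$. In particular the weight of $u$ is at most its load.

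\begin{lemma}\label{l:chain}
For all $i,j\in\Z$ there is a chain $u$ with $m(u)=i-j$ and load at most $\omega$ at $j$.
\end{lemma}

\begin{proof}
Integer translations have zero load, so we may work modulo $q$ and assume $q>1$. Choose $f_1,\dots,f_k\in\Phi$ such that the $m(f_l)$ generate $\Z/q\Z$ and no proper subfamily does. Let $C_l$ be the subgroup generated by $m(f_l)$. The weight of $f_l^\circ$ at $i$ depends only on the coset $i+C_l$. By~\eqref{e:omega}, for each $l$ the weights of these cosets add up to at most $\omega$.

Let $T(i)$ be the least load at $j$ of a chain in $f_1,\dots,f_k$ with $m\equiv i-j$. The oscillation of $T$ on a coset is at most the weight of that coset. Say that $E_t=\{T\le t\}$ \emph{cuts} a coset if it contains some but not all of its points. The number of pairs formed by an index $l$ and a coset of $C_l$ cut by $E_t$ then has integral at most $k\omega$ with respect to $t$.

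Let $0\le t<\max T$, and let $S$ be the set of indices $l$ with $E_t+C_l=E_t$. Then $|S|<k$. Put $H=\sum_{l\in S}C_l$. For $l\notin S$, the set $E_t$ cuts some coset of $C_l$, and hence all its translates by $H$. Their number is $[H+C_l:C_l]\ge2^{|S|}$, since adding any one generator strictly enlarges the subgroup generated. So there are at least $(k-|S|)2^{|S|}\ge k$ pairs. Therefore $k\max T\le k\omega$.
\end{proof}

\begin{lemma}\label{l:transport}
Let $Q$ be a union of three consecutive cells. Then $Q$ meets $K$. If $\pi\ge\sigma\ge12\eta$ on $Q$, then $\pi\ge\sigma/2$ on $\R$.
\end{lemma}

\begin{proof}
Let $x\in[p_j,p_{j+1}]$. By Lemmas~\ref{l:chain} and~\ref{l:light}, some word $u$ light at $j$ sends $x$ into $Q$. Taking $x\in K$ proves the first assertion. For the second, on each side of $u(x)$ there is a hole $G$ with $\rho(u(x),G)\ge\frac34\sigma$. By Lemma~\ref{l:scale}(3) it lies in $B(u(x),1)\subset u(W_j)$. By Lemma~\ref{l:light}(2), $\rho(x,u^{-1}(G))\ge\sigma/2$.
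\end{proof}

\section{A Denjoy type theorem for arbitrary IFS}\label{s:denjoy}

\subsection{Loops have fixed points}

\begin{prop}\label{p:fixed}
Let $h$ be a chain with $m(h)=0$ and load at most $3\omega$ at $j$. Then $h$ has a fixed point in every union $A_0$ of $M/2$ consecutive cells of $W_j$.
\end{prop}

\begin{proof}
Suppose not. By symmetry, assume that $d=\id-h$ is positive on $A_0$. By Lemma~\ref{l:light},
$$
d=O(\eps)\,r\qquad\text{and}\qquad Dd=O(\eps)\qquad\text{on }A_0.
$$
For $1\le i\le8$, let $A_i$ be obtained from $A_{i-1}$ by removing $200$ cells at each end. Then $B(x,4)\subset A_{i-1}$ for $x\in A_i$. Let $Q$ consist of three consecutive cells in the middle of the right component of $A_1\setminus A_2$.

\medskip
\noindent\emph{Step 1: $h$ spreads holes to the right.}
Let $x\in A_1$. By Lemma~\ref{l:transport} there is a point of $K\cap A_0$ to the right of $A_1$. Its forward orbit under $h$ enters $[h(x),x]$. So this interval meets $K$, and $w\le d$ on $A_1$.

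Let $n\ge0$ be such that $x_n=h^{-n}(x)\in A_1$. The interval $[h^3(x),h^{-3}(x)]$ and its first $n$ preimages lie in $A_0$ and have bounded overlap. So the variation of $\log Dh^{-n}$ on it is $O(\eps)$. Since $h^{-n}$ sends $[h(x),x]$ onto $[h(x_n),x_n]$, we get
\begin{equation}\label{e:spread}
Dh^{-n}=(1+O(\eps))\frac{d(x_n)}{d(x)}\qquad\text{on }[x-2d(x),x+2d(x)].
\end{equation}
Pulling back by $h^n$ gives
\begin{equation}\label{e:spread2}
\frac{w(x_n)}{d(x_n)}\ge(1-O(\eps))\frac{w(x)}{d(x)} .
\end{equation}

Let $\sigma_0=\max_{A_2}w/d\le1$. By Lemma~\ref{l:scale}(2), $\eta=O(\eps)\sigma_0$. Apply~\eqref{e:spread2} to a maximizing point $x$. Every $z\in Q$ has a point $x_n$ within $2d(z)$ on each side, so $\pi\ge\sigma_0/4$ on $Q$. By Lemma~\ref{l:transport}, the number $\sigma_*=\inf_\R\pi$ is at least $\sigma_0/8$. Thus
$$
\eta=O(\eps)\sigma_*\qquad\text{and}\qquad w\le8\sigma_*d\quad\text{on }A_2 .
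$$
In particular, by Lemma~\ref{l:scale}(3), a hole $G$ with $\rho(x,G)\ge\sigma_*/4$ always lies in $B(x,1)$. If moreover $x\in A_3$, then $|G|\le16\sigma_*\big(d(x)+O(\eps)|[x,G]|\big)$. Hence
\begin{equation}\label{e:near}
|[x,G]|\le\frac{32\,\sigma_*}{\rho(x,G)}\,d(x)\qquad\text{if $x\in A_3$ and $\rho(x,G)\ge\sigma_*/4$.}
\end{equation}

\medskip
\noindent\emph{Step 2: the basins of the generators are short.}
Let $u$ be light at $j$, let $x\in A_4$ and $f\in\Phi$, and suppose that $u(x)$ lies in a basin $J$ of $f^\circ$. We claim that
\begin{equation}\label{e:short}
u^{-1}(J)\subset A_3\qquad\text{and}\qquad|u^{-1}(J)|=O(d(x)).
\end{equation}

Let $s$ be the sink of $J$. On the side of $s$ where $J$ lies, choose a hole $G$ with $\rho(s,G)\ge\sigma_*/2$. It is contained in $B(s,1)$. Put $J'=J\setminus[s,G]$, which may be empty. Since $\kappa(J)\ge1/\eps$, Lemma~\ref{l:duminy} gives $\pi\ge\sigma_*/(2\eps)$ on $J'\cap K$. As $\pi\le1$, with equality outside $K$, we conclude that
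\begin{equation}\label{e:porous}
J'\cap K\ne\emptyset\quad\Longrightarrow\quad\pi\ge\sigma_*/(2\eps)\ \text{ on }J'.
\end{equation}
If $J'$ contained three consecutive cells, Lemma~\ref{l:transport} would give $\sigma_*\ge\sigma_*/(4\eps)$, which is absurd. So $J$ meets at most $60$ cells, and the inclusion in~\eqref{e:short} follows from Lemma~\ref{l:light}(1).

Suppose that $u^{-1}(J')$ contains an interval $[h(y),y]$. This interval meets $K$, so $J'$ does too. Pull back by $u$ the holes given by~\eqref{e:porous}, which lie in $u(W_j)$. We find that every $z\in[h(y),y]$ has on each side a hole $G_z$ with $\rho(z,G_z)\ge\sigma_*/(4\eps)$. By~\eqref{e:near}, $G_z$ lies within $d(z)$ of $z$. Every point of $Q$ is of the form $h^{-n}(z)$ for such a $z$ and some $n\ge0$. So~\eqref{e:spread} gives $\pi\ge\sigma_*/(8\eps)$ on $Q$, and Lemma~\ref{l:transport} again yields a contradiction.

Thus $|u^{-1}(J')|\le\sup_{u^{-1}(J)}d$. Also $|u^{-1}([s,G])|\le128\,d(u^{-1}(s))$, by~\eqref{e:near} applied to $u^{-1}(s)$ and $u^{-1}(G)$. Therefore
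$$
|u^{-1}(J)|\le129\big(d(x)+O(\eps)|u^{-1}(J)|\big),
$$
and~\eqref{e:short} follows.

\medskip
\noindent\emph{Step 3: reverses are almost inverses.}
For every chain $u=g_k\cdots g_1$ of load at most $3\omega$ at $j$, we claim that
\begin{equation}\label{e:reverse}
|\bar uu-\id|=O(\eps)\,d\qquad\text{on }A_4 .
\end{equation}
Let $u_i=g_i\cdots g_1$ and $e_i=\bar u_iu_i$, with $u_0=e_0=\id$. All these words are light at $j$, the $e_i$ are loops, and
$$
e_i=e_{i-1}\circ u_{i-1}^{-1}f_i^\circ u_{i-1}.
$$
Let $x\in A_4$ and $z=u_{i-1}(x)$. If $f_i^\circ$ fixes $z$, then $e_i(x)=e_{i-1}(x)$. Otherwise $z$ lies in a basin $J$ of $f_i^\circ$, and $J\subset W_{j+m(u_{i-1})}$ by~\eqref{e:short}. On $J$ the function $\log Df_i^\circ$ vanishes somewhere, and it has variation at most $\omega_i$ by Lemma~\ref{l:light}(2). Hence $|f_i^\circ(z)-z|=O(\omega_i)|J|$. By Lemma~\ref{l:light} and~\eqref{e:short},
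$$
|e_i(x)-e_{i-1}(x)|=O(\omega_i)\,|u_{i-1}^{-1}(J)|=O(\omega_i)\,d(x).
$$
Summing over $i$ proves~\eqref{e:reverse}.

\medskip
\noindent\emph{Step 4: the gaps are evenly spread at the scale $d$.}
Taking $u=h$ in~\eqref{e:reverse}, we see that $\bar h-\id=(1+O(\eps))d$ on $A_5$. The word $\bar h$ is a light loop at $j$. The proof of~\eqref{e:spread2} therefore applies to $\bar h$ on $A_6$, and it spreads holes to the left. Let $\sigma=\max_{A_6}w/d$. As before, $\eta=O(\eps)\sigma$. Following the backward orbits of a maximizing point under $h$ and under $\bar h$, we obtain:
\begin{equation}\label{e:lattice}
\text{every $x\in A_7$ is within $2d(x)$ of a point where $w\ge(1-O(\eps))\sigma d(x)$.}
\end{equation}

Now let $z\in\R$. By Lemmas~\ref{l:chain} and~\ref{l:light} there is a chain $u$, of load at most $\omega$ at $j$, with $x=u^{-1}(z)\in A_8$. Put $\ell=Du(x)d(x)$. Since $\bar uu$ is a light loop, $D\bar u=(1+O(\eps))/Du(x)$ on $u(W_j)$. Moreover $|\bar u(z)-x|=O(\eps)d(x)$ by~\eqref{e:reverse}. Pulling back by $\bar u$ the hole given by~\eqref{e:lattice}, we find a point $y$ with
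$$
|y-z|\le3\ell\qquad\text{and}\qquad w(y)\ge(1-O(\eps))\sigma\ell .
$$
On the other hand, let $y\in B(z,1)$ be arbitrary. As $w\le r/2$, the interval $(y-w(y),y+w(y))$ lies in $B(z,2)\subset u(A_6)$. Pulling it back by $u$ gives
$$
w(y)\le(1+O(\eps))Du(x)\,\sigma\, d(u^{-1}(y))\le(1+O(\eps))\sigma\ell+O(\eps)\sigma|y-z|.
$$
These are conditions (a) and (b) of Lemma~\ref{l:finer}, so we have a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
Let $K\ne\Sc$ be minimal, and take $I=[a,b]\subset K$ from Proposition~\ref{p:trap}. By Lemma~\ref{l:scale}(2), $\nu(I)\le2$. Choose $j$ with $a\in[p_j,p_{j+1}]$; then $b\le p_{j+101}$. For each $i\in\Z$, Lemma~\ref{l:chain} gives a chain $u_i$ with $m(u_i)=i-j$ and load at most $\omega$ at $j$, and a chain $u_i'$ with $m(u_i')=j-i$ and load at most $\omega$ at $i$. We may take $u_{i+q}=u_i+1$.

For $f\in\Phi$ and $i\in\Z$, the loop $h=u'_{i+m(f)}\,f\,u_i$ is a chain of load at most $3\omega$ at $j$. By Proposition~\ref{p:fixed} it has fixed points in $W_j$ on both sides of $I$. So a component of $\{h\ne\id\}$ containing $a$ or $b$ lies in $W_j$, and it is a $(\log2)$-basin by Lemma~\ref{l:light}(2). The choice of $I$ then gives $h(I)\subset I$.

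Since $Dh>\frac12$ on $I$, the images of $I$ under any two of these loops intersect. Comparing $h$ with the loop $u'_{i+m(f)}\,\id\,u_{i+m(f)}$, we get
$$
f(u_i(I))\cap u_{i+m(f)}(I)\ne\emptyset .
$$
Let $I_i$ be the component of $K$ containing $u_i(I)$. Then $f(I_i)\subset I_{i+m(f)}$ and $I_{i+q}=I_i+1$. So the $I_i$ project to an invariant union of at most $q$ disjoint arcs. By minimality this union is $K$.

It follows that $\Sc$ is minimal if and only if no such union is invariant, and the same holds for $\Phi^{-1}$. An invariant union for $\Phi$ gives one for $\Phi^{-1}$, and conversely: take the set itself if it is finite, and the closure of its complement otherwise. \qed

\subsection{Duminy's theorem for group actions}

\begin{proof}[Proof of Corollary~\ref{c:duminy}]
Apply Theorem~\ref{thmB} to the generators together with their inverses. If some orbit is not dense, the group preserves a non-empty finite union of disjoint arcs. The boundary of this union is a non-empty finite invariant set.
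\end{proof}

\section{Examples and proof of Theorem~\ref{thmC}}\label{s:examples}

\subsection{A Cantor set above $2\log2$}
Take $\lambda<\frac12$ close to $\frac12$, and $t>0$ small. Let $f_0$ be an odd smooth lift fixing $0$ and $\frac12$, whose derivative is non-decreasing on $[0,\frac12]$, equal to $\lambda$ on $[0,t]$ and constant on $[2t,\frac12]$. This constant is $1+O(t)$, so $V(f_0)=2\log(1/\lambda)+O(t)$. By convexity, $0$ and $\frac12$ are the only fixed points on the circle, and both are hyperbolic. Put $f_1(x)=f_0(x-t)+t$. On $[0,t]$ the two maps are affine contractions with disjoint images. Their attractor is a minimal Cantor set, which proves (1).

\subsection{Failure of the criterion above $4\log2$}
The circle homeomorphism $g(x)=\max\{x/2,\,2x-1\}$, $x\in[0,1]$, sends the set
$$
K=[0,\tfrac16]\cup[\tfrac14,\tfrac13]\cup[\tfrac12,\tfrac23]\cup[\tfrac34,\tfrac56]
$$
into itself, and $K+\frac12=K$. We modify $g$ in two gaps only. In $(\frac23,\frac34)$ the derivative rises quickly from $\frac12$ to slightly above $2$, and then returns to $2$. In $(\frac56,1)$ it rises slightly above $2$, and then falls quickly to $\frac12$. This gives a smooth diffeomorphism $f_0$, equal to $g$ on $K$, with $V(f_0)$ as close to $4\log2$ as we wish. Its fixed points are a hyperbolic attractor at $0$ and a hyperbolic repeller in $(\frac56,1)$.

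Let $f_1$ be the conjugate of $f_0$ by the half-turn. The set $K$ is invariant under both maps, so $\Sc$ is not minimal. An invariant arc would contain both attractors $0$ and $\frac12$. It would then contain a neighborhood of one of the repellers, and hence the whole circle. This proves (2).

\subsection{A Cantor set above $4\log\beta$}
Take $\lambda$ slightly less than $\beta/(1+\beta)=\beta^{-2}$, and let $I=[0,t]$ with $t>0$ small. There is a smooth convex diffeomorphism $\alpha$ of $[0,\infty)$ that fixes $t$, has slope $1/\beta$ on $[0,\lambda t]$, and has slope $\beta$ on $[t,\infty)$. Choose $c$ with $c+\alpha(c)=1$, and put
$$
f_2(x)=c+\alpha(x)\ \text{ on }[0,c],\qquad f_2(x)=1+\alpha^{-1}(x-c)\ \text{ on }[c,1].
$$
This is a smooth involution of the circle that exchanges $I$ and $c+I$, and $V(f_2)=4\log\beta$.

Let $f_0$ be $x\mapsto\lambda x$ on $I$ and the identity on $c+I$. Let $f_1$ be the identity on $I$ and, on $c+I$, the affine map of slope $\lambda$ fixing $c+t$. Both extend to smooth circle diffeomorphisms with $V=2\log(1/\lambda)+O(t)$, which is as close to $4\log\beta$ as we wish.

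The set $I\cup(c+I)$ is invariant, and a minimal set $K$ inside it contains $0$. The words returning $I$ to itself restrict there to compositions of $f_0$ and $h=f_2f_1f_2$. So $K\cap I$ is the closure of the orbit of $0$ under these two maps. Their images $[0,\lambda t]$ and $[\alpha^{-1}((1-\lambda)t),t]$ are disjoint, because $\lambda/\beta<1-\lambda$. Hence every point of this orbit is the right endpoint of a hole, and $K$ has empty interior. No point $u(0)$ of the orbit is isolated, since it is the limit of the points $uf_0^kh(0)$. Thus $K=(K\cap I)\cup f_2(K\cap I)$ is a Cantor set, which proves (3). \qed

\end{document}
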